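\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem*{resA}{Main result: the upper bound}
\newtheorem*{resB}{Main result: the lower bounds}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\dd}{\,\mathsf{d}}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\partial_{\bar z}}
\newcommand{\Omg}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\epar}{\varepsilon_\parallel}
\newcommand{\Op}{\mathsf{D}_\Omega}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
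\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ri}{\rho_{\rm i}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Dirac and Dirichlet eigenvalues of quantum dots]{A sharp comparison of the Dirac and Dirichlet eigenvalues of graphene quantum dots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu_1$ be the first positive eigenvalue of the massless Dirac operator with infinite mass boundary conditions on a bounded, simply connected, planar $C^3$-domain, and let $\lm_1$ be the first Dirichlet eigenvalue of the Laplacian. We prove that disks, and only disks, maximize $\mu_1/\sqrt{\lm_1}$. Hence every upper bound on $\lm_1$ that is sharp for the disk gives an upper bound on the spectral gap of the Dirac operator that is sharp for the disk. We also show that $\mu_1/\sqrt{\lm_1}$ is bounded away from zero, and that its infimum over convex domains is $\frac12$. For convex domains this gives $\frac12<\mu_1/\sqrt{\lm_1}\le 0.5965\ldots$, with both constants optimal. The test function for the upper bound is built from the Dirichlet ground state by matching it to first order with a Bessel function at every point and then solving a nonlinear Poisson equation.
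\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and statement of the main results}
Low energy electrons confined to a piece $\Omg\subset\R^2$ of graphene are commonly modelled by the massless Dirac operator $\Op$ with \emph{infinite mass} boundary conditions~\cite{BM87,BFSV17a}. Its spectrum is discrete and symmetric about the origin, so the spectral gap is determined by the first positive eigenvalue $\mu_1(\Omg)$. These boundary conditions are the relativistic analogue of Dirichlet conditions. One therefore expects $\mu_1(\Omg)$ to depend on the shape of $\Omg$ much as $\sqrt{\lm_1(\Omg)}$ does, where $\lm_1(\Omg)$ is the first eigenvalue of the Dirichlet Laplacian. For the unit disk $\D$ one has
\[
	\mu_1(\D)\approx1.4347,\qquad \sqrt{\lm_1(\D)}\approx 2.4048 .
\]

For lower bounds in terms of the area, this expectation has been confirmed. Benguria, Fournais, Stockmeyer and Van Den Bosch~\cite{BFSV17b} proved $\mu_1(\Omg)^2\ge 2\pi/|\Omg|$ for simply connected domains. The Faber-Krahn-type inequality
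\begin{equation}\label{eq:FK}
	\mu_1(\Omg)\ge\sqrt{\frac{\pi}{|\Omg|}}\,\mu_1(\D)
\end{equation}
was conjectured in~\cite{ABLO21}. Ammari and Qiu prove it for smooth, simply connected domains in the recent preprint~\cite{AQ26}.

The search for sharp upper bounds began with the work of Lotoreichik and Ourmi\`eres-Bonafos~\cite{LO19}. They looked for a Dirac counterpart of the inequality
\begin{equation}\label{eq:PS}
	\lm_1(\Omg)\le\frac{|\p\Omg|}{2\ri|\Omg|}\,\lm_1(\D),
\end{equation}
which holds for convex domains of inradius $\ri$; see~\cite{PS51,FK08}. They noted that the min-max principle gives $\mu_1(\Omg)\le\sqrt{\lm_1(\Omg)}$, but that this estimate is not sharp for the disk. They turned instead to conformal transplantation and obtained
\begin{equation}\label{eq:LO}
	\mu_1(\Omg)\le\Big(\frac{2\pi}{|\Omg|+\pi r_{\rm i}^2}\Big)^{1/2}\kappa_\star\|f'\|_{\mathcal H^2(\D)}\,\mu_1(\D).
\end{equation}
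Here $f\colon\D\to\Omg$ is a conformal map, $r_{\rm i}$ is the distance from $f(0)$ to $\p\Omg$, and $\kappa_\star$ is the maximal absolute curvature of $\p\Omg$. With Antunes and Benguria~\cite{ABLO21} they later found the simpler bound
\begin{equation}\label{eq:ABLO}
	\mu_1(\Omg)\le\frac{|\p\Omg|}{|\Omg|+\pi\ri^2}\,\mu_1(\D).
\end{equation}
More recently, Duran, Mas and Sanz-Perela~\cite{DMS26} proved a bound of Payne-Weinberger type. Duran~\cite{D26} obtained two-sided estimates that involve $\lm_1(\Omg)$ and further quantities. His upper estimate is
\begin{equation}\label{eq:Duran}
	\mu_1(\Omg)<\Big(\lm_1(\Omg)+\frac{4\pi^2}{|\p\Omg|^2}\Big)^{1/2}-\frac{2\pi}{|\p\Omg|},
\end{equation}
which is again strict for the disk. For comparisons of Dirac and Laplace eigenvalues on closed surfaces, see~\cite{AAF99,GH06}.

In this paper we find the best constant in the inequality $\mu_1\le C\sqrt{\lm_1}$. The result is an isoperimetric inequality for a ratio of eigenvalues, in the spirit of the Ashbaugh-Benguria theorem~\cite{AB92}, except that the two eigenvalues belong to different operators. It is proved in Theorem~\ref{thm:upper}.

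\begin{resA}
For every bounded, simply connected $C^3$-domain $\Omg\subset\R^2$,
\begin{equation}\label{eq:main}
	\frac{\mu_1(\Omg)}{\sqrt{\lm_1(\Omg)}}\le\frac{\mu_1(\D)}{\sqrt{\lm_1(\D)}}=0.5965\ldots,
\end{equation}
with equality if and only if $\Omg$ is a disk.
\end{resA}

This is a reverse Faber-Krahn inequality: among domains with a given Dirichlet eigenvalue, the disk has the largest spectral gap. It transfers the classical sharp upper bounds on $\lm_1$ to the Dirac operator without loss of sharpness. For instance, \eqref{eq:PS} becomes
\[
	\mu_1(\Omg)^2\le\frac{|\p\Omg|}{2\ri|\Omg|}\,\mu_1(\D)^2 .
\]
Inequality~\eqref{eq:main} also implies each of \eqref{eq:LO}, \eqref{eq:ABLO} and \eqref{eq:Duran}; see Remark~\ref{rem:earlier}. Read in the other direction, it shows that~\eqref{eq:FK} is a strengthening of the classical Faber-Krahn inequality on simply connected domains.

The ratio in~\eqref{eq:main} can also be bounded from below; see Theorems~\ref{thm:convex} and~\ref{thm:hayman}.

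\begin{resB}
For every bounded, simply connected $C^3$-domain $\Omg\subset\R^2$ one has $\mu_1(\Omg)\ge\frac1{520}\sqrt{\lm_1(\Omg)}$. If $\Omg$ is convex, then
\begin{equation}\label{eq:main2}
	\mu_1(\Omg)>\tfrac12\sqrt{\lm_1(\Omg)},
\end{equation}
and the constant $\frac12$ is optimal.
\end{resB}

Thus $\mu_1$ and $\sqrt{\lm_1}$ are comparable on the whole class. On a convex domain, $\lm_1$ determines the spectral gap to within ten percent, and the two extremes are the disk and the infinite strip.

\begin{rem}
The constant $\frac1{520}$ is far from optimal. Our proof of~\eqref{eq:main} uses both the simple connectedness of $\Omg$ and the absence of a mass term. We leave open whether these hypotheses can be removed.
\end{rem}

\subsection{Strategy of the proof}
The proof of~\eqref{eq:main} has four steps. First, following~\cite{ABLO21}, we reduce the problem to finding one complex-valued function on which a certain quadratic form is non-positive.

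Second, we describe the Dirichlet ground state $w$ by its osculating Bessel functions. With $\lm_1(\Omg)=1$, we write $w=\cA J_0(r)$ and $|\nabla w|=\cA J_1(r)$ at each point. On a disk, $\cA$ is constant and $r$ is the distance to the centre. In general, the defect is measured by a vector field $\eps$, and we show that a suitable multiple of $\eps$ has divergence of one sign. Pairing points with equal logarithmic gradients is familiar from proofs of the Brunn-Minkowski inequality for $\lm_1$; see~\cite{C05}. Divergence identities for functions of $w$ and $|\nabla w|$ belong to the $P$-function method~\cite{S81}.

Third, we transplant the Dirac eigenfunction of the disk by means of $\cA$ and $r$. This gives candidates for the modulus of a test function and for its logarithmic $\dbar$-derivative. Their energy is exactly quadratic in $\eps$.

Finally, the two candidates do not come from an actual function. The obstruction is the divergence found in the second step, and we remove it by solving a nonlinear Poisson equation. Because the obstruction has a sign, this correction lowers the energy. An inequality between Bessel functions shows that it lowers it enough.

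The proof of~\eqref{eq:main2} also starts from $w$ and rests on its log-concavity~\cite{BL76}. The bound for general domains comes from the Cauchy-Pompeiu formula.

\subsection{Structure of the paper}
Section~\ref{sec:op} fixes the notation and defines $\Op$. Section~\ref{sec:var} contains the variational criterion. The upper bound and its geometric consequences are proved in Section~\ref{sec:main}, and the lower bounds in Section~\ref{sec:lower}. Appendix~\ref{app} establishes the two inequalities for Bessel functions used in Section~\ref{sec:main}.

\section{The Dirac operator of a quantum dot}\label{sec:op}

\subsection{Setting and notation}
Throughout, $\Omg\subset\R^2$ is a bounded, simply connected $C^3$-domain with outer unit normal $\nu$ and inradius $\ri$. Arc length on $\p\Omg$ is denoted by $\dd\Sigma$. The inner product of $L^2(\Omg)$ is $(\cdot,\cdot)_\Omg$, and the norms of $L^2(\Omg)$ and $L^2(\p\Omg)$ are $\|\cdot\|_\Omg$ and $\|\cdot\|_{\p\Omg}$.

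We identify vectors of $\R^2$ with complex numbers and write $X\cdot Y$ for the Euclidean scalar product. With $\p_z=\frac12(\p_1-\ii\p_2)$ and $\dbar=\frac12(\p_1+\ii\p_2)$, we then have $\nabla f=2\dbar f$ for a real function $f$, and $\dv X=2\re\p_zX$ for a vector field $X$.

The Bessel functions of the first kind are denoted by $J_0$ and $J_1$, and $j$ is the first positive zero of $J_0$. Thus $\lm_1(\D)=j^2$.

\subsection{The operator and its principal eigenvalue}
\begin{dfn}
The massless Dirac operator with infinite mass boundary conditions acts in $L^2(\Omg,\C^2)$ by
\[
\begin{aligned}
	\Op(u,v)^\top&:=(-2\ii\p_zv,\,-2\ii\dbar u)^\top,\\
	\dom\Op&:=\big\{(u,v)^\top\in H^1(\Omg,\C^2)\colon v=\ii\nu u\text{ on }\p\Omg\big\}.
\end{aligned}
\]
\end{dfn}

We use the following known facts; see~\cite{BFSV17a,BFSV17b} and~\cite[Section~2]{LO19}.

\begin{prop}
The operator $\Op$ is self-adjoint. Its spectrum is discrete, symmetric about $0$, and does not contain $0$. The first positive eigenvalue $\mu_\D:=\mu_1(\D)$ of the unit disk is the first positive root of $J_0(\mu)=J_1(\mu)$.
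\end{prop}

The ratio $\mu_1/\sqrt{\lm_1}$ is invariant under dilations. Its value on disks is
\[
	k:=\frac{\mu_\D}{j}.
\]

\section{A variational criterion for $\mu_1(\Omg)$}\label{sec:var}

For $E>0$ and $u\in H^1(\Omg)$, set
\[
	\frq_E[u]:=\|2\dbar u\|_\Omg^2+E\|u\|_{\p\Omg}^2-E^2\|u\|^2_\Omg .
\]
This form was introduced in~\cite{ABLO21}, where the next proposition is obtained for $C^\infty$-domains. We include a short proof that covers $C^3$-domains.

\begin{prop}\label{prop:var}
Let $\mu_1=\mu_1(\Omg)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $u\ne0$, then $E\mapsto\frq_E[u]/E$ is strictly decreasing.
\item If $(u,v)^\top$ is an eigenfunction of $\Op$ for $\mu_1$, then $u\ne0$, $u$ is real-analytic in $\Omg$, and $\frq_{\mu_1}[u]=0$.
\item $\frq_{\mu_1}[u]\ge0$ for all $u\in H^1(\Omg)$.
\end{enumerate}
In particular, if $u\ne0$ and $\frq_E[u]\le0$, then $\mu_1\le E$. If $\frq_E[u]<0$, then $\mu_1<E$.
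\end{prop}

\begin{proof}
Item (i) is clear. Suppose that $E\ge0$, $(u,v)^\top\in\dom\Op$ and $(\Op-E)(u,v)^\top=(f,0)^\top$. Then $-2\ii\dbar u=Ev$. Green's formula and the boundary condition give
\begin{equation}\label{eq:green}
	(f,u)_\Omg=E\|v\|^2_\Omg+\|u\|^2_{\p\Omg}-E\|u\|^2_\Omg .
\end{equation}
For $E>0$ the right-hand side equals $\frq_E[u]/E$. Item (ii) follows by taking $f=0$, since then $-\Delta u=\mu_1^2u$ and $v$ is determined by $u$.

To prove (iii), fix $F=(f,0)^\top$. The function $E\mapsto((\Op-E)^{-1}F,F)_\Omg$ is non-decreasing on $[0,\mu_1)$, and it is non-negative at $E=0$ by~\eqref{eq:green}. So it is non-negative on $[0,\mu_1)$. Now let $0<E<\mu_1$, and let $u\in H^2(\Omg)$ satisfy
\begin{equation}\label{eq:bc}
	2\dbar u=-E\nu u\quad\text{on }\p\Omg .
\end{equation}
With $v:=-2\ii\dbar u/E$ we are in the situation of~\eqref{eq:green}. Hence $\frq_E[u]\ge0$.

Such functions are dense in $H^1(\Omg)$. Indeed, let $u\in C^\infty(\ov\Omg)$, let $d$ be the distance to $\p\Omg$, and choose $\eta\in C_0^\infty([0,1))$ with $\eta(0)=0$ and $\eta'(0)=1$. For small $\delta>0$, the function
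\[
	u+\delta\,\eta(d/\delta)\,\big(Eu-4\,\p_zd\;\dbar u\big)
\]
belongs to $C^2(\ov\Omg)$ and satisfies~\eqref{eq:bc}. It tends to $u$ in $H^1(\Omg)$ as $\delta\to0$. Therefore $\frq_E\ge0$ on $H^1(\Omg)$, and we let $E\to\mu_1$.
\end{proof}

\section{The upper bound and its proof}\label{sec:main}

In \S\ref{ss:coord}--\S\ref{ss:test} we normalize $\Omg$ so that $\lm_1(\Omg)=1$. We fix the Dirichlet ground state $w$:
\[
	-\Delta w=w,\quad w>0\quad\text{in }\Omg,\qquad w=0\quad\text{on }\p\Omg .
\]
It belongs to $C^2(\ov\Omg)$ and is real-analytic in $\Omg$. By Hopf's lemma, $\nabla w\ne0$ on $\p\Omg$. The critical set $\cC:=\{\nabla w=0\}$ is therefore a compact subset of $\Omg$ of measure zero. Our aim is to find $u\ne0$ with $\frq_k[u]\le0$.

\subsection{Osculating Bessel functions}\label{ss:coord}
For $0<r<j$, define
\begin{equation}\label{eq:tau}
	\tau(r):=\frac{J_1(r)}{J_0(r)},\qquad \ell(r):=\frac{\tau'(r)}{\tau(r)}=\tau+\frac1\tau-\frac1r .
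\end{equation}
The function $\tau$ is odd and analytic on $(-j,j)$, has positive derivative, and maps $[0,j)$ onto $[0,\infty)$. We also need the solution $\beta$ of
\begin{equation}\label{eq:beta}
	\frac{\beta'}{\beta}=\frac1r+\frac1{r^2\ell},\qquad\beta(j)=1 .
\end{equation}
The function $r\ell$ is even, analytic and positive on $(-j,j)$, and equals $1$ at the origin. Hence so is $\beta/r^2$, up to a positive factor. Both $1/\ell$ and $\beta$ are analytic at $r=j$, and $\beta'>0$ on $(0,j]$.

We now regard $r$ as a function on $\Omg$, defined by $\tau(r)=|\nabla w|/w$. We put $\cA:=w/J_0(r)$, so that
\begin{equation}\label{eq:osc}
	w=\cA J_0(r),\qquad|\nabla w|=\cA J_1(r).
\end{equation}
On $\Omg\setminus\cC$ we set
\[
	e:=-\frac{\nabla w}{|\nabla w|},\qquad\eps:=e-\nabla r,\qquad\epar:=\eps\cdot e .
\]
From now on, a function $F$ of one variable also stands for the function $F(r)$ on $\Omg$, and $F'$ stands for $F'(r)$. Thus $\nabla F=F'(e-\eps)$.

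\begin{lem}\label{lem:id}
On $\Omg\setminus\cC$ one has
\begin{gather}
	\nabla\cA=-\tau\cA\,\eps,\qquad\dv e=\frac1r+\ell\,\epar,\label{eq:id1}\\
	\dv(\beta\ell\,\eps)=-\cS,\qquad\text{where}\quad\cS:=\ell\beta'|\eps|^2\ge0.\label{eq:id2}
\end{gather}
\end{lem}

\begin{proof}
Since $\nabla\log w=-\tau e$ and $J_0'=-\tau J_0$, we get $\nabla\log\cA=-\tau e+\tau(e-\eps)=-\tau\eps$. The equation for $w$ gives $\dv(\tau e)=1+\tau^2$. Hence $\tau\dv e=1+\tau^2-\tau\ell(1-\epar)$, and~\eqref{eq:id1} follows from~\eqref{eq:tau}.

In two dimensions, and away from critical points,
\[
	\Delta\log|\nabla w|=\re\p_z\Big(\frac{\Delta w}{\p_zw}\Big)=\dv\Big(\frac{\Delta w\,\nabla w}{|\nabla w|^2}\Big)=\dv\Big(\frac e\tau\Big).
\]
Together with $\Delta\log w=-\dv(\tau e)$, this shows that the field
\[
	\Big(\tau+\frac1\tau\Big)e-\nabla\log\tau=\ell\eps+\frac er
\]
is divergence-free. By~\eqref{eq:id1} and~\eqref{eq:beta},
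\[
	\dv(\ell\eps)=-\dv\frac er=-\Big(\frac\ell r+\frac1{r^2}\Big)\epar=-\frac{\ell\beta'}\beta\,\epar .
\]
Since $\nabla\beta\cdot\ell\eps=\ell\beta'(\epar-|\eps|^2)$, we obtain~\eqref{eq:id2}.
\end{proof}

The next lemma shows that neither $\cC$ nor $\p\Omg$ causes trouble when we integrate by parts.

\begin{lem}\label{lem:reg}
Let $F$ be analytic on $(-j,j)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $F$ is even, then $F(r)\in C^\infty(\Omg)$. If $F$ is odd, then $F(r)e$ and $F(r)\eps$ extend to smooth vector fields on $\Omg$.
\item Near $\p\Omg$, both $r$ and $e$ are $C^1$ up to the boundary, where $r=j$ and $e=\nu$. The field $\ell\eps$ is continuous up to the boundary.
\item $\cA$ is a positive function in $C^1(\ov\Omg)$, and $\eps$ and $\cS$ are bounded.
\end{enumerate}
\end{lem}

\begin{proof}
The map $r^2\mapsto\tau(r)^2$ is analytic with positive derivative on $[0,j^2)$. So $r^2$ is a smooth function of $|\nabla\log w|^2$. It follows that
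\[
	Z:=re=-\frac r\tau\,\nabla\log w\qquad\text{and}\qquad r\eps=Z-\tfrac12\nabla(r^2)
\]
are smooth in $\Omg$, which proves (i). Since $r=|Z|$, the field $\eps$ is locally bounded in $\Omg$.

The function $1/\tau$ has a simple zero at $j$. Near $\p\Omg$, therefore, $r$ is a smooth function of $w/|\nabla w|$, which is $C^1$ up to the boundary. The same regularity holds for $e$ and for $\cA=|\nabla w|/J_1(r)$. Finally, $\tau\eps=-\nabla\log\cA$ is continuous up to the boundary, and $\ell/\tau\to1$ as $r\to j$. This gives (ii) and (iii).
\end{proof}

\subsection{A transplantation formula}
On the disk of radius $j$, the principal Dirac eigenvalue is $k$, and the first component of the eigenfunction is $J_0(kr)$. Put
\[
	U(r):=J_0(kr),\qquad t(r):=-\frac{U'(r)}{U(r)} .
\]
Then $U>0$ on $[0,j]$, and
\begin{equation}\label{eq:t}
	t'=k^2+t^2-\frac tr,\qquad t(j)=k .
\end{equation}
We define three further functions of $r$:
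\begin{equation}\label{eq:aux}
	\chi:=t+\frac{\beta\ell-\tau}2,\qquad
	\gamma:=1-\frac1\beta\Big(1-\frac{t'}{t\ell}\Big),\qquad
	N(r):=\int_r^jU^2t\gamma\dd r .
\end{equation}
They are analytic on $[-j,j]$. The function $\chi$ is odd, while $\gamma$ and $N$ are even. Our candidates for $|u|^2$ and for $2\dbar u/u$ are
\begin{equation}\label{eq:Pxi}
	P:=\cA U^2,\qquad\xi:=\tfrac12\nabla\log P+\tfrac12\beta\ell\,\eps=-te+\chi\eps .
\end{equation}
The last equality follows from~\eqref{eq:id1}. By Lemma~\ref{lem:reg}, $P$ is a positive function in $C^1(\ov\Omg)$ and $\xi$ is bounded. The energy of this pair is
\[
	\cE:=\int_\Omg P\big(|\xi|^2-k^2\big)\dd x+k\int_{\p\Omg}P\dd\Sigma .
\]

\begin{prop}\label{prop:energy}
One has
\[
	\cE=\int_\Omg\cA\Big(U^2\chi^2+\ell\beta\,(N'+\tau N)+\ell\beta'N\Big)|\eps|^2\dd x .
\]
\end{prop}

\begin{proof}
By~\eqref{eq:id1} and~\eqref{eq:t},
\[
	\dv(\cA U^2t\,e)=\cA U^2\Big(k^2-t^2+t\Big(\ell-\tau-\frac{t'}t+2t\Big)\epar\Big).
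\]
On $\p\Omg$ this field equals $kP\nu$, so the integral of the right-hand side is the boundary term in $\cE$. Moreover,
\[
	|\xi|^2-k^2=t^2-k^2-t(2t+\beta\ell-\tau)\epar+\chi^2|\eps|^2 .
\]
When the two contributions are added, the terms free of $\eps$ cancel. The coefficient of $\cA\epar$ is
\[
	U^2t\Big(\ell-\frac{t'}t-\beta\ell\Big)=-\ell\beta\,U^2t\gamma=\ell\beta N' .
\]
Hence
\begin{equation}\label{eq:E1}
	\cE=\int_\Omg\cA\big(\ell\beta N'\epar+U^2\chi^2|\eps|^2\big)\dd x .
\end{equation}
Next, Lemma~\ref{lem:id} gives
\[
	\dv(\cA N\beta\ell\,\eps)=\cA\ell\beta N'\epar-\cA\big(\ell\beta\,(N'+\tau N)+\ell\beta'N\big)|\eps|^2 .
\]
This field is smooth in $\Omg$ and continuous on $\ov\Omg$. It vanishes on $\p\Omg$ because $N(j)=0$, and its divergence is bounded. The divergence therefore has integral zero. Substituting into~\eqref{eq:E1} proves the claim.
\end{proof}

The following two inequalities concern functions of one variable only. They are proved in Appendix~\ref{app}.

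\begin{lem}\label{lem:bessel}
For $0<r<j$,
\begin{gather}
	U^2\chi^2+\ell\beta\,(N'+\tau N)+\ell\beta'N\le\frac9{40}\,J_0\,\ell\beta',\label{eq:B1}\\
	\frac{J_0}4+\frac{J_1^2}{16\,U^2}\le k^2U^2 .\label{eq:B2}
\end{gather}
\end{lem}

Since $w=\cA J_0$, Proposition~\ref{prop:energy} and~\eqref{eq:B1} give
\begin{equation}\label{eq:Ebound}
	\cE\le\frac9{40}\int_\Omg w\,\cS\dd x .
\end{equation}

\subsection{Construction of the test function}\label{ss:test}
If $u$ has no zeros, then $\Delta\log|u|^2=2\dv(2\dbar u/u)$. Our candidates satisfy $\Delta\log P=2\dv\xi+\cS$ instead. We now correct them.

\begin{prop}\label{prop:test}
There is a non-zero $u\in H^1(\Omg)$ such that
\[
	\frq_k[u]\le\cE-\frac14\int_\Omg w\,\cS\dd x .
\]
\end{prop}

\begin{proof}
\emph{Step 1. A nonlinear Poisson equation.} We look for a real function $h\in H^1_0(\Omg)$ such that
\begin{equation}\label{eq:h}
	\int_\Omg\nabla h\cdot\nabla\varphi\dd x=\int_\Omg\cS\varphi\dd x-2\int_\Omg(1-\mathrm e^{-h_+})\,\xi\cdot\nabla\varphi\dd x
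\end{equation}
for all real $\varphi\in H_0^1(\Omg)$. Here $h_+=\max\{h,0\}$, and $\mathrm e$ is the base of the exponential. Replace $h$ on the right-hand side by a given function in $L^2(\Omg)$, and solve the resulting linear problem. This defines a continuous map of $L^2(\Omg)$ into itself. Its range is bounded in $H_0^1(\Omg)$, because $\cS$ and $\xi$ are bounded. Schauder's fixed point theorem provides a solution $h$.

The choice $\varphi=\min\{h,0\}$ gives $\|\nabla\varphi\|^2_\Omg=\int_\Omg\cS\varphi\dd x\le0$. Hence $h\ge0$. Since the data in~\eqref{eq:h} are bounded, $h$ is bounded as well~\cite[Theorem~8.15]{GT}.

\smallskip
\noindent\emph{Step 2. The phase.} By~\eqref{eq:Pxi},
\[
	\mathrm e^{-h}\xi-\tfrac12\nabla\log(P\mathrm e^h)=-(1-\mathrm e^{-h})\xi+\tfrac12\beta\ell\,\eps-\tfrac12\nabla h .
\]
This field is square-integrable. By~\eqref{eq:id2} and~\eqref{eq:h}, it is divergence-free in the sense of distributions. As $\Omg$ is simply connected, it equals $\ii\nabla\vartheta$ for some real $\vartheta\in H^1(\Omg)$. Define
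\[
	u:=\sqrt P\,\mathrm e^{h/2+\ii\vartheta}\in H^1(\Omg).
\]
Then $2\dbar u=\mathrm e^{-h}\xi u$ and $|u|^2=P\mathrm e^h$ in $\Omg$, while $|u|^2=P$ on $\p\Omg$. Consequently,
\begin{equation}\label{eq:qu}
	\frq_k[u]=\cE-\int_\Omg P\Big((1-\mathrm e^{-h})|\xi|^2+k^2(\mathrm e^h-1)\Big)\dd x .
\end{equation}

\smallskip
\noindent\emph{Step 3. The gain in energy.} Take $\varphi=w$ in~\eqref{eq:h}. Since $-\Delta w=w$,
\[
	\frac14\int_\Omg w\,\cS\dd x=\int_\Omg\Big(\frac{wh}4+\frac12(1-\mathrm e^{-h})\,\xi\cdot\nabla w\Big)\dd x .
\]
We use $\frac12\xi\cdot\nabla w\le P|\xi|^2+|\nabla w|^2/(16P)$ and $0\le1-\mathrm e^{-h}\le h\le\mathrm e^h-1$. The last integrand is then at most
\[
	P(1-\mathrm e^{-h})|\xi|^2+(\mathrm e^h-1)\Big(\frac w4+\frac{|\nabla w|^2}{16P}\Big).
\]
By~\eqref{eq:osc} and~\eqref{eq:B2},
\[
	\frac w4+\frac{|\nabla w|^2}{16P}=\cA\Big(\frac{J_0}4+\frac{J_1^2}{16U^2}\Big)\le k^2P .
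\]
So the integral in~\eqref{eq:qu} is at least $\frac14\int_\Omg w\,\cS\dd x$.
\end{proof}

\subsection{The reverse Faber-Krahn inequality: statement and proof}

\begin{thm}\label{thm:upper}
Let $\Omg\subset\R^2$ be a bounded, simply connected $C^3$-domain. Then
\[
	\mu_1(\Omg)\le\frac{\mu_\D}{j}\sqrt{\lm_1(\Omg)},
\]
with equality if and only if $\Omg$ is a disk.
\end{thm}

\begin{proof}
By scaling, we may assume $\lm_1(\Omg)=1$. By~\eqref{eq:Ebound}, the function of Proposition~\ref{prop:test} satisfies
\begin{equation}\label{eq:final}
	\frq_k[u]\le-\frac1{40}\int_\Omg w\,\ell\beta'|\eps|^2\dd x\le0 .
\end{equation}
Proposition~\ref{prop:var} gives $\mu_1(\Omg)\le k$.

Disks give equality. Conversely, suppose that $\mu_1(\Omg)=k$. Then $\frq_k[u]\ge0$, so~\eqref{eq:final} forces $\eps=0$ on $\Omg\setminus\cC$. There the smooth field $Z=re$ equals $\nabla(r^2/2)$, so its Jacobian matrix $DZ$ is symmetric. Differentiating $|Z|^2=r^2$ gives $(DZ)Z=Z$, and~\eqref{eq:id1} gives $\tr DZ=2$. Hence $DZ$ is the identity on $\Omg\setminus\cC$, and by continuity on all of $\Omg$. Thus $r=|x-x_0|$ for some point $x_0$. Since $r<j$ in $\Omg$ and $r=j$ on $\p\Omg$, the domain is the disk with centre $x_0$ and radius $j$.
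\end{proof}

\subsection{Geometric bounds}
Any upper bound on $\lm_1$ can now be inserted into Theorem~\ref{thm:upper}. We record two examples.

\begin{corol}\label{cor:geom}
Let $\Omg$ be as in Theorem~\ref{thm:upper}. Then
\begin{equation}\label{eq:PW}
	|\Omg|\,\mu_1(\Omg)^2\le\pi\mu_\D^2\bigg[1+\Big(\frac1{J_1(j)^2}-1\Big)\Big(\frac{|\p\Omg|^2}{4\pi|\Omg|}-1\Big)\bigg].
\end{equation}
If $\Omg$ is convex, then also
\begin{equation}\label{eq:PSD}
	\mu_1(\Omg)^2\le\frac{|\p\Omg|}{2\ri|\Omg|}\,\mu_\D^2 .
\end{equation}
In each inequality, equality holds if and only if $\Omg$ is a disk.
\end{corol}

\begin{proof}
Inequality~\eqref{eq:PW} with $\lm_1$ and $j^2$ in place of $\mu_1^2$ and $\mu_\D^2$ is the Payne-Weinberger inequality~\cite{PW61}. The same substitution turns~\eqref{eq:PSD} into~\eqref{eq:PS}. Now apply Theorem~\ref{thm:upper}.
\end{proof}

\begin{rem}\label{rem:earlier}
Theorem~\ref{thm:upper} contains the earlier upper bounds recalled in the introduction.
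\begin{enumerate}[label=(\alph*)]
\item Since $\sqrt{\lm_1(\Omg)}\le j/\ri$, the theorem gives $\mu_1(\Omg)\le\mu_\D/\ri$. Bonnesen's inequality $\ri|\p\Omg|\ge|\Omg|+\pi\ri^2$, see~\cite{O79}, then yields~\eqref{eq:ABLO}.
\item The Pestov-Ionin theorem~\cite{PI59} states that $\kappa_\star\ri\ge1$. The area formula gives $\pi\|f'\|^2_{\mathcal H^2(\D)}\ge|\Omg|\ge\pi r_{\rm i}^2$. So the right-hand side of~\eqref{eq:LO} is at least $\mu_\D/\ri$.
\item The Faber-Krahn and isoperimetric inequalities give $2\pi/|\p\Omg|\le\sqrt{\lm_1(\Omg)}/j$. So the right-hand side of~\eqref{eq:Duran} is at least $0.66\sqrt{\lm_1(\Omg)}$.
\item Put $\delta:=|\p\Omg|/\sqrt{4\pi|\Omg|}-1$. Then~\eqref{eq:PW} implies $\sqrt{|\Omg|}\,\mu_1(\Omg)\le\sqrt\pi\,\mu_\D+6.9\,\delta$. The corresponding constant in~\cite{DMS26} is about $32$.
\end{enumerate}
The papers~\cite{D26,DMS26} also treat positive masses and other boundary conditions, which we do not consider.
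\end{rem}

\section{Lower bounds}\label{sec:lower}

\subsection{Convex domains}
The proof below completes squares against a vector field, as in Barta's bound for the Laplacian~\cite{B37}. It also uses the fact that $|\nabla u|^2-|2\dbar u|^2$ is a divergence, integrated against a weight that vanishes on $\p\Omg$. A related weighted identity, built from the Dirac eigenfunction instead of $w$, appears in~\cite{AQ26}.

\begin{thm}\label{thm:convex}
Let $\Omg\subset\R^2$ be a bounded, convex $C^3$-domain. Then
\[
	\mu_1(\Omg)>\tfrac12\sqrt{\lm_1(\Omg)} .
\]
The constant $\frac12$ cannot be replaced by a larger one.
\end{thm}

\begin{proof}
Assume $\lm_1(\Omg)=1$. Let $w$, $e$ and $\tau=|\nabla w|/w$ be as in Section~\ref{sec:main}, and define
\[
	V:=\frac{-\nabla w}{w+\sqrt{w^2+|\nabla w|^2}},\qquad c:=\frac{1-|V|^2}2 .
\]
Both are $C^1$ on $\ov\Omg$. We have $0<c\le\frac12$ in $\Omg$, while $V=\nu$ and $c=0$ on $\p\Omg$.

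\smallskip
\noindent\emph{Step 1. Completing squares.} For $u\in C^\infty(\ov\Omg)$, put $X:=\re(\ov u\nabla u)$ and $Y:=2\ov u\,\dbar u$. Then $\dv(X-Y)=|\nabla u|^2-|2\dbar u|^2$. We integrate this identity against $c$, and we write the boundary term of $\frq_{1/2}$ as $\frac12\int_\Omg\dv(|u|^2V)\dd x$. This gives
\begin{multline*}
	\frq_{1/2}[u]=\int_\Omg\Big((1-c)|2\dbar u|^2-\nabla c\cdot Y+c|\nabla u|^2+(V+\nabla c)\cdot X\\
	+\big(\tfrac12\dv V-\tfrac14\big)|u|^2\Big)\dd x .
\end{multline*}
Since $|Y|=|u||2\dbar u|$ and $|X|\le|u||\nabla u|$, the integrand is at least $\cW|u|^2$, where
\[
	4\cW:=2\dv V-\frac{|\nabla c|^2}{1-c}-\frac{|V+\nabla c|^2}{c}-1 .
\]

\smallskip
\noindent\emph{Step 2. Computation of $\cW$.} On $\Omg\setminus\cC$, let $\alpha:=\arctan\tau$, $p:=\tan(\alpha/2)$ and $g:=\nabla\alpha$. Then $V=pe$, $p^2=1-2c$, and
\[
	\nabla p=(1-c)g,\qquad\nabla c=-p(1-c)g,\qquad p\Big(\tau+\frac1\tau\Big)=\frac{(1-c)^2}c .
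\]
The equation $\dv(\tau e)=1+\tau^2$ gives $\dv e=(\tau+1/\tau)(1-g\cdot e)$. Hence
\[
\begin{aligned}
	\dv V&=\frac{1-c}c\big(1-c-p^2\,g\cdot e\big),\\
	|V+\nabla c|^2&=p^2\big(1-2(1-c)\,g\cdot e+(1-c)^2|g|^2\big).
\end{aligned}
\]
The terms containing $g\cdot e$ cancel in $\cW$, and we are left with
\[
	\cW=\frac{p^2(1-c)}{4c}\big(1-|g|^2\big).
\]

\smallskip
\noindent\emph{Step 3. The sign of $\cW$.} By the theorem of Brascamp and Lieb~\cite{BL76}, $w$ is log-concave. So the matrix $H:=-\nabla^2\log w$ is positive semidefinite. We have $\tr H=1+\tau^2$ and $\nabla\tau=He$. Therefore $g=He/\tr H$ and $|g|\le1$, with strict inequality where $\det H>0$.

For every $b\in\R^2$, the function $\log w+b\cdot x$ attains its maximum in $\Omg$. Thus $\nabla\log w$ maps $\Omg$ onto $\R^2$, and $\det H$ cannot vanish identically, by Sard's theorem. We conclude that $\cW\ge0$ almost everywhere, and that $\cW>0$ on a non-empty open set.

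By density and Fatou's lemma, $\frq_{1/2}[u]\ge\int_\Omg\cW|u|^2\dd x$ for all $u\in H^1(\Omg)$. Take $u$ as in Proposition~\ref{prop:var}\,(ii). It is real-analytic and non-zero, so $\frq_{1/2}[u]>0=\frq_{\mu_1}[u]$. Proposition~\ref{prop:var}\,(i) gives $\mu_1>\frac12$.

\smallskip
\noindent\emph{Step 4. Optimality.} Let $I:=(-\frac\pi2,\frac\pi2)$. Choose bounded, smooth, convex domains $\Omg_R$ with $(-R,R)\times I\subset\Omg_R\subset\R\times I$. Then $\lm_1(\Omg_R)\ge1$. Fix a real, non-zero $\varphi\in C_0^\infty(-1,1)$, and let $u:=\varphi(x_1/R)\cos(x_2/2)$. The contributions of the variable $x_2$ to $\frq_{1/2}[u]$ cancel, so $\frq_{1/2}[u]=O(1/R)$. On the other hand, $\|u\|^2_{\Omg_R}$ is proportional to $R$. For fixed $E>\frac12$ and large $R$ we get
\[
	\frq_E[u]/E\le2\frq_{1/2}[u]-(E-\tfrac12)\|u\|^2_{\Omg_R}<0 .
\]
Hence $\mu_1(\Omg_R)<E\le E\sqrt{\lm_1(\Omg_R)}$.
\end{proof}

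Hersch~\cite{H60} proved that $\lm_1(\Omg)\ge\pi^2/(4\ri^2)$ for convex domains. Theorem~\ref{thm:convex} and the domains $\Omg_R$ give the Dirac counterpart.

\begin{corol}
Every bounded, convex $C^3$-domain satisfies $\mu_1(\Omg)>\pi/(4\ri)$, and the constant $\pi/4$ is optimal.
\end{corol}

\begin{rem}
Steps 1--3 do not depend on the dimension. For the massless MIT bag operator on a convex $C^3$-domain in $\R^3$, let $u$ take values in $\C^2$, replace $2\dbar u$ by $\sigma\cdot\nabla u$, and set $Y_i:=\re\langle\sigma_iu,\sigma\cdot\nabla u\rangle_{\C^2}$, where the $\sigma_i$ are the Pauli matrices. The same argument shows that its first positive eigenvalue exceeds $\frac12\sqrt{\lm_1}$.
\end{rem}

\subsection{Simply connected domains}
The next result is the Dirac analogue of the Makai-Hayman inequality~\cite{M65,H78}. We modify the Cauchy kernel by an exterior conformal map, a device known from the proof of Mergelyan's theorem~\cite[Chapter~20]{R87}.

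\begin{thm}\label{thm:hayman}
Let $\Omg\subset\R^2$ be a bounded, simply connected $C^3$-domain. Then
\[
	\mu_1(\Omg)\ge\frac1{216\,\ri}\ge\frac1{520}\sqrt{\lm_1(\Omg)} .
\]
\end{thm}

\begin{proof}
The second inequality follows from $\sqrt{\lm_1(\Omg)}\le j/\ri$. For the first one it suffices, by scaling, to show that $\ri<1$ implies $\mu_1(\Omg)\ge1/216$.

Fix $\zeta\in\Omg$ and choose $a\notin\ov\Omg$ with $|a-\zeta|<1$. The set $\C\setminus\ov\Omg$ is connected and unbounded. So it contains a simple arc $K\subset\{|z-a|\le1\}$ that joins $a$ to a point $b$ with $|b-a|=1$. Let $T$ map the complement of $K$ in the Riemann sphere conformally onto $\D$, with $T(\infty)=0$. The Schwarz lemma gives $|T(z)|\le\min\{1,|z-a|^{-1}\}$.

The function $F:=1/(T^{-1}-a)$ is univalent in $\D$, vanishes at $0$, and omits the value $1/(b-a)$. By Koebe's one-quarter theorem, $|F'(0)|\le4$. The growth theorem for univalent functions then gives
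\[
	1<|F(T(\zeta))|\le\frac{4|T(\zeta)|}{(1-|T(\zeta)|)^2},\qquad\text{so that}\qquad|T(\zeta)|>\tfrac16 .
\]

Let $u\in C^\infty(\ov\Omg)$, and put $\mathcal K(z):=|z|^{-1}\max\{1,|z|-1\}^{-2}$. The Cauchy-Pompeiu formula for $u^2T^2$ yields
\[
	|u(\zeta)|^2\le\frac{36}{2\pi}\bigg(\int_{\p\Omg}\mathcal K(\cdot-\zeta)\,|u|^2\dd\Sigma+2\int_\Omg\mathcal K(\cdot-\zeta)\,|u||2\dbar u|\dd x\bigg).
\]
We integrate in $\zeta$ and use $\int_\C\mathcal K\dd x=6\pi$. With $\mu_1=\mu_1(\Omg)$, this gives
\[
	\|u\|^2_\Omg\le108\big(\|u\|^2_{\p\Omg}+2\|u\|_\Omg\|2\dbar u\|_\Omg\big)\le108\Big(\frac{\frq_{\mu_1}[u]}{\mu_1}+2\mu_1\|u\|_\Omg^2\Big).
\]
This inequality extends to $H^1(\Omg)$ by density. Applying it to the function of Proposition~\ref{prop:var}\,(ii) gives $216\,\mu_1\ge1$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:bessel}}\label{app}

Write $m:=\mu_\D=kj$, and use the variables
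\[
	s:=r^2/j^2\in(0,1),\qquad y:=1-s .
\]
The only numerical values of Bessel functions that we need are
\[
	2.4048<j<2.4049,\quad1.4346<m<1.4348,\quad J_1(j)>0.519,\quad J_0(m)>0.547 .
\]
We also use the product formulas
\[
	J_0(r)=\prod_{n\ge1}\Big(1-\frac{r^2}{j_{0,n}^2}\Big),\qquad\frac{2J_1(r)}r=\prod_{n\ge1}\Big(1-\frac{r^2}{j_{1,n}^2}\Big),
\]
whose zeros interlace: $j_{0,n}<j_{1,n}<j_{0,n+1}$. See~\cite[\S10.21]{OLBC10}.

\medskip
\noindent\emph{Step 1. Partial fractions.} Put $L:=r\ell$. Logarithmic differentiation of the products gives
\[
	r\tau=\frac{2s}y+s\,a(s),\qquad L=\frac{1+s}y-s\,\theta(s),
\]
where
\[
	a=\sum_{n\ge2}\frac{2j^2}{j_{0,n}^2-r^2},\qquad
	\theta=\sum_{n\ge1}\Big(\frac{2j^2}{j_{1,n}^2-r^2}-\frac{2j^2}{j_{0,n+1}^2-r^2}\Big).
\]
Define $b(s)$ and $p(s)$ by
\[
	rt=kr\,\tau(kr)=s\,b(s),\qquad\frac{rt'}t=L(kr)=1+s\,p(s).
\]
By interlacing, $a$, $\theta$, $b$ and $p$ are power series in $s$ with positive coefficients. They are therefore increasing and convex on $[0,1]$.

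At the origin, $r\tau=\frac12r^2+O(r^4)$ and $L=1+\frac14r^2+\frac5{96}r^4+O(r^6)$. At the other endpoint, $\tau=(j-r)^{-1}+(2j)^{-1}+O(j-r)$. Also $\tau(m)=1$. Using $L=r\tau+r/\tau-1$, we find
\begin{align*}
	a(0)&=\tfrac12j^2-2,&&&a(1)&=1,\\
	\theta(0)&=2-\tfrac14j^2,&\theta'(0)&=2-\tfrac5{96}j^4,&\theta(1)&=1,\\
	b(0)&=\tfrac12m^2,&&&b(1)&=m,\\
	p(0)&=\tfrac14m^2,&p'(0)&=\tfrac5{96}m^4,&p(1)&=2m-2 .
\end{align*}
Bounding each function by its tangent from below and by its chord from above gives
\begin{equation}\label{eq:lin}
\begin{aligned}
	0.89&\le a\le1,&\qquad 0.55+0.25s&\le\theta\le0.56+0.44s,\\
	1.02&\le b\le1.03+0.41s,&\qquad 0.51+0.22s&\le p\le0.52+0.35s .
\end{aligned}
\end{equation}

\medskip
\noindent\emph{Step 2. The function $\beta$.} Since $0\le\theta\le1$, we have $1/y\le L\le(1+s)/y$. By~\eqref{eq:beta}, $2s\,\p_s\log\beta=1+1/L$, and this lies between $2/(1+s)$ and $2-s$. Integrating from $s$ to $1$ gives
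\begin{equation}\label{eq:betab}
	s\Big(1+\frac y2\Big)\le s\,\mathrm e^{y/2}\le\beta\le\frac{2s}{1+s}.
\end{equation}

\medskip
\noindent\emph{Step 3. The function $\gamma$.} We claim that
\begin{equation}\label{eq:gammab}
	0.3\,y\le\gamma\le0.6\,y .
\end{equation}
By~\eqref{eq:aux},
\[
	1-\gamma=\frac s\beta\cdot\frac{2-y(\theta+p)}{1+s-sy\theta},
\]
and the last fraction is positive. The upper bound in~\eqref{eq:betab}, together with~\eqref{eq:lin}, gives
\[
	\frac\gamma y\le\frac{y\theta+(1+s)p}{2(1+s-sy\theta)}\le\frac{1.08+0.75s-0.09s^2}{2(1+0.44s+0.12s^2)}\le0.6 .
\]
The last step holds because $0.12-0.222s+0.234s^2$ has negative discriminant. The lower bound in~\eqref{eq:betab} gives
\[
	\frac\gamma y\ge\frac{2p-y+\theta(y+y^2)}{(2+y)(2-y-sy\theta)}\ge\frac{1.46-0.89y+0.55y^2}{4-y^2}\ge0.3 .
\]
Here the last step holds because $0.26-0.89y+0.85y^2$ has negative discriminant.

\medskip
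\noindent\emph{Step 4. The function $\chi$.} We have $r\chi=sb+\frac12(\beta L-r\tau)$. Using $\beta\le2s/(1+s)$ and $\theta\ge0.4(1+s)$, we get
\[
	\frac{r\chi}s\le b-\frac a2-\frac{s\theta}{1+s}\le0.585+0.01s .
\]
Using $\beta\ge s$, $a\le1$ and $s\theta\le1$, we get $\beta L-r\tau\ge-3s$, so that $r\chi/s\ge-0.48$. Hence
\begin{equation}\label{eq:chib}
	|r\chi|\le0.6\,s .
\end{equation}

\medskip
\noindent\emph{Step 5. Infinite products.} If $F(s)=\prod_n(1-s/s_n)$ with all $s_n>1$, then $F$ is decreasing and log-concave on $[0,1]$. Therefore $F(1)^s\le F(s)\le\mathrm e^{F'(0)s}$. We apply this to $U$, to $2J_1(r)/r$, and to
\[
	\Pi:=\frac{J_0(r)}y,\qquad G:=J_0(kr)\,\frac{2J_1(kr)}{kr}.
\]
We have $\Pi(1)=\frac12jJ_1(j)$, $\Pi'(0)=1-\frac14j^2$ and $G'(0)=-\frac38m^2$. Moreover $U^2\le G$ by interlacing. This gives
\begin{equation}\label{eq:prod}
\begin{gathered}
	\mathrm e^{-1.21s}\le U^2\le G\le\mathrm e^{-0.77s}\le\mathrm e^{-0.48s}\le\Pi\le\mathrm e^{-0.44s},\\
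	J_1(r)^2\le1.45\,s\,\mathrm e^{-1.44s}.
\end{gathered}
\end{equation}

\medskip
\noindent\emph{Step 6. Proof of~\eqref{eq:B1}.} Put $c_0:=m^2/4$. Then $rU^2t=2c_0sG$, that is, $U^2t\dd r=c_0G\dd s$. Since $G$ is decreasing, \eqref{eq:gammab} gives
\[
	0\le N\le0.3\,c_0G\,y^2,\qquad rN'\le-0.6\,c_0G\,sy .
\]
As $r\tau\le2s/y+s$, it follows that $r(N'+\tau N)\le0.3\,c_0G\,sy^2$. Moreover, $\beta/\beta'=rL/(1+L)$ lies between $0$ and $r$. Using $Gy\le\Pi y=J_0$, we obtain
\[
	\frac\beta{\beta'}(N'+\tau N)+N\le0.3\,c_0G\,y^2(1+s)\le0.155\,(1-s^2)\,J_0 .
\]
Next, $r^2\ell\beta'=\beta(1+L)$ and $y(1+L)=2-sy\theta\ge\frac74$. With $\beta\ge s$, $U^2\le\Pi$ and~\eqref{eq:chib}, this gives
\[
	\frac{U^2\chi^2}{\ell\beta'}\le\Pi\cdot0.36\,s^2\cdot\frac{4y}{7s}\le0.206\,s\,J_0 .
\]
Adding the last two estimates proves~\eqref{eq:B1}, because
\[
	0.155\,(1-s^2)+0.206\,s\le0.155+\frac{0.206^2}{0.62}<\frac9{40}.
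\]

\medskip
\noindent\emph{Step 7. Proof of~\eqref{eq:B2}.} By~\eqref{eq:prod},
\[
	\frac{J_0}{4U^2}+\frac{J_1^2}{16U^4}\le\frac y4\,\mathrm e^{0.77s}+\frac{1.45}{16}\,s\,\mathrm e^{0.98s}\le(0.25-0.15s)\,\mathrm e^s .
\]
The right-hand side is largest at $s=\frac23$, where it is less than $0.3$. Since $k^2>0.35$, the proof is complete. \qed

\end{document}
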